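\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\hA}{\widehat{A}}

\begin{document}
\title{\textbf{A Short Proof of the Convergence Rates for Nonlinear Homogenization in Perforated Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the error estimates of Wang, Xu and Zhao for monotone elliptic operators in periodically perforated domains. The rates are $O(\e^{1/2})$ in $C^{1,1}$ domains, $O(\e^{1/2-1/p})$ in Lipschitz domains, and $O(\e)$ in the whole space. We write the residual of a smoothed two-scale expansion as an integral over sliding perforated cells and apply Poincar\'e's inequality on each cell. No flux corrector, extension into the holes, or regularity theory for the cell problem is needed. As a result, the estimates hold for measurable coefficients and for every connected periodic Lipschitz reference domain.

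\smallskip\noindent
\textbf{Key words.} homogenization; perforated domains; monotone operators; convergence rates.
\end{abstract}

\section{Introduction and main results}

\subsection{Hypotheses and main results}

Our purpose is to prove the main theorem of L. Wang, Q. Xu and P. Zhao \cite[Theorem 1.1]{WXZ}, and its whole-space version \cite[Theorem 1.2]{WXZ}, by an elementary argument.

Fix $d\ge2$, $Y=(-\frac12,\frac12]^d$ and $0<\e\le1$. The set $\Omega$ is either a bounded Lipschitz domain or $\R^d$. Two hypotheses are in force throughout.
\begin{enumerate}
\item The \emph{reference domain} $\omega\subset\R^d$ is open, connected and $\mathbb Z^d$-periodic, with Lipschitz boundary. We put $\theta=|Y\cap\omega|$.
\item The field $A:\R^d\times\R^d\to\R^d$ is measurable and $\mathbb Z^d$-periodic in its first variable, $A(y,0)=0$, and for some $\mu_0,\mu_1>0$,
\begin{equation}\label{a}
\big(A(y,\xi)-A(y,\xi')\big)\cdot(\xi-\xi')\ge\mu_0|\xi-\xi'|^2,
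\qquad |A(y,\xi)-A(y,\xi')|\le\mu_1|\xi-\xi'|.
\end{equation}
\end{enumerate}
With $\Omega_\e=\Omega\cap\e\omega$ and $\Gamma_\e=\partial\Omega_\e\cap\partial\Omega$, the oscillating and the effective problems are
\begin{equation}\label{pde}
\left\{\begin{aligned}
-\nabla\cdot A(x/\e,\nabla u_\e)&=F&&\text{in }\Omega_\e,\\
\vec n\cdot A(x/\e,\nabla u_\e)&=0&&\text{on }\partial\Omega_\e\cap\Omega,\\
u_\e&=g&&\text{on }\Gamma_\e,
\end{aligned}\right.
\qquad\quad
\left\{\begin{aligned}
-\nabla\cdot\hA(\nabla u_0)&=F&&\text{in }\Omega,\\
u_0&=g&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Let $V_\e$ be the closure in $H^1(\Omega_\e)$ of the functions in $C_0^\infty(\R^d)$ that vanish on $\Gamma_\e$. The first problem means that $u_\e-u_0\in V_\e$ and
$\int_{\Omega_\e}A(x/\e,\nabla u_\e)\cdot\nabla w=\int_{\Omega_\e}Fw$ for all $w\in V_\e$.

The corrector $N(\cdot,\xi)\in H^1_{\rm per}(Y\cap\omega)$ has mean zero on $Y\cap\omega$. It and $\hA$ are determined by
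\begin{equation}\label{cell}
\begin{gathered}
P(y,\xi)=\xi+\nabla_yN(y,\xi),\qquad Q(y,\xi)=A(y,P(y,\xi)),\\
\int_{Y\cap\omega}Q(y,\xi)\cdot\nabla\phi\,dy=0\quad\forall\phi\in H^1_{\rm per}(Y\cap\omega),
\qquad \hA(\xi)=\fint_{Y\cap\omega}Q(y,\xi)\,dy.
\end{gathered}
\end{equation}
These problems are uniquely solvable by the Browder--Minty theorem; Section \ref{sec:2} supplies the coercivity.

\begin{theorem}[convergence rates]\label{thm:1}
Let $\Omega$ be bounded, and let $u_\e$ and $u_0$ solve \eqref{pde}.
\begin{itemize}
\item If $\Omega$ is of class $C^{1,1}$, then
\begin{equation}\label{rate1}
\|u_\e-u_0\|_{L^2(\Omega_\e)}\le C\e^{1/2}\Big\{\|F\|_{H^{1/2}(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}\Big\}.
\end{equation}
\item If $\Omega$ is Lipschitz, there is $p_0>2$ such that for $2<p\le p_0$ and $\sigma=\frac12-\frac1p$,
\begin{equation}\label{rate2}
\|u_\e-u_0\|_{L^2(\Omega_\e)}\le C\e^{\sigma}\Big\{\|F\|_{H^{\sigma}(\Omega)}+\|g\|_{W^{1-1/p,p}(\partial\Omega)}\Big\}.
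\end{equation}
\end{itemize}
Each estimate holds whenever its right-hand side is finite. The constants $C$ and $p_0$ depend only on $\mu_0,\mu_1,d$, the diameter $r_0$ of $\Omega$, and the boundary characters of $\omega$ and $\Omega$.
\end{theorem}

In the whole space there is no boundary layer, and the same argument gives the rate $\e$.

\begin{theorem}[optimal convergence rates]\label{thm:2}
Let $\Omega=\R^d$, $\lambda>0$ and $F\in C_0^1(\R^d)$. Let $u_\e\in H^1(\e\omega)$ and $u_0\in H^1(\R^d)$ be the weak solutions of
\[
\lambda u_\e-\nabla\cdot A(x/\e,\nabla u_\e)=F\ \text{ in }\e\omega,
\qquad \lambda u_0-\nabla\cdot\hA(\nabla u_0)=F\ \text{ in }\R^d,
\]
the first with zero conormal derivative on $\partial(\e\omega)$.
\begin{itemize}
\item If $d\ge3$, then $\|u_\e-u_0\|_{L^{2d/(d-2)}(\e\omega)}\le C\e\|\nabla F\|_{L^{2d/(d+2)}(\R^d)}$, with $C$ independent of $\lambda$.
\item If $d=2$ and $2\le p<\infty$, then $\|u_\e-u_0\|_{L^p(\e\omega)}\le C_{\lambda,p}\,\e\|F\|_{H^1(\R^2)}$.
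\end{itemize}
\end{theorem}

\begin{remark}
In \cite{WXZ} it is also assumed that $A$ is $C^1$ and satisfies a H\"older condition in $y$, and that the holes are bounded, separated and of class $C^{1,\alpha}$. Remark 1.11 there asks whether the smoothness assumptions can be dropped. For the convergence rates, the theorems above show that they can. We do not revisit the large-scale regularity estimates that \cite{WXZ} derives from these rates.
\end{remark}

\subsection{Related to the assumptions on $\omega$, $A$ and $F$}

The proof in \cite{WXZ} uses the expansion $u_0+\e N(x/\e,\varphi(x))$, where $\varphi$ approximates $\nabla u_0$. It rests on three groups of tools, each of which we replace by a simple observation.
\begin{enumerate}
\item[(i)] \emph{Pointwise bounds on correctors.} Differentiating that expansion calls for $L^\infty$ bounds on the $\xi$-derivatives of the corrector and of a flux corrector. These are drawn from Harnack's inequality and from $C^{1,\alpha}$ and $W^{1,p}$ theory up to the holes. We smooth after composing with $\varphi$, and use $\int_YN(x/\e,\varphi(x-\e z))\,dz$. The energy estimate for \eqref{cell} is then sufficient.
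\item[(ii)] \emph{Auxiliary periodic equations.} One Poisson equation produces the flux corrector. A second one, with a multiplier estimate in fractional Sobolev spaces, treats $F$. We keep the flux and the source together. By the effective equation, the mean of the combined residual over a perforated cell is the mean of $F$ minus its value at the centre. The norm $\|F\|_{H^s}$ controls this difference by its very definition.
\item[(iii)] \emph{Extension into the holes.} Our residual lives on $\e\omega$, so the test function is never needed in the holes. We subtract its cell mean in the interior, and subtract nothing near $\partial\Omega$. One Poincar\'e inequality covers both cases.
\end{enumerate}

\subsection{Related to previous works, and what is new}

For linear elasticity in perforated domains, the rate $\e^{1/2}$ is due to O. Oleinik, A. Shamaev and G. Yosifian \cite{OSY}, and to B. Russell \cite{R} for rough coefficients. Monotone operators without holes were treated by G. Cardone, S. Pastukhova and V. Zhikov \cite{CPZ,P} and in \cite{WXZ0}. In the random setting, J. Fischer and S. Neukamm \cite{FN} glue correctors with frozen slopes by a partition of unity, which is a discrete relative of (i). The present proof borrows the following ideas.
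\begin{itemize}
\item Steklov smoothing in the slow variable comes from V. Zhikov and S. Pastukhova \cite{ZP}; see \cite{P} for nonlinear problems. Our operator $T_\e$ is the two-variable form used, for instance, by N. Senik \cite{S1,S2}.
\item Pairing a term of zero cell mean with the oscillation of the test function is familiar from the linear estimates of G. Griso \cite{G} and N. Senik \cite{S1}.
\item Cell means serve as a substitute for extension operators in the qualitative theory of G. Allaire and F. Murat \cite{AM}, and in the unfolding method with holes \cite{CDDGZ}.
\item The final step, which bounds $\nabla u_0$ in a boundary layer by the $H^2$ or the Meyers estimate, is the same as in \cite{WXZ0,WXZ}.
\end{itemize}
Our contribution is Lemma \ref{lem:res}. Together with Lemma \ref{lem:glob}, it handles the nonlinear flux, the source, the holes and the outer boundary by a single identity.

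\subsection{Organization of the paper}

Section \ref{sec:2} states four elementary lemmas. Section \ref{sec:3} proves both theorems, and Section \ref{sec:4} proves the lemmas. The Appendix contains the classical estimates for $u_0$, which involve neither oscillations nor holes. Apart from standard facts on Sobolev spaces and the solvability of the equations, the only result quoted without proof is the linear Meyers estimate.

\subsection{Notation}

\begin{enumerate}
\item[(1)] \emph{Estimates.} The symbol $\lesssim$ hides a constant independent of $\e$, of $\lambda$, and of the functions being estimated.
\item[(2)] \emph{Geometry.} Let $\delta(x)=\operatorname{dist}(x,\R^d\setminus\Omega)$. The interior, the layer and the cut-off function are
\[
\Sigma=\{\delta>2d\e\},\qquad O=\Omega\setminus\Sigma,\qquad
\psi=\min\big\{1,\big(\delta/(d\e)-1\big)_+\big\}.
\]
If $\Omega=\R^d$, then $\Sigma=\R^d$, $O=\emptyset$ and $\psi=1$. The perforated cell centred at $x\in\R^d$, and the mean over it, are
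\[
Y_\e(x)=(x+\e Y)\cap\e\omega,\qquad M_\e h(x)=\fint_{Y_\e(x)}h.
\]
By periodicity, $|Y_\e(x)|=\theta\e^d$ for \emph{every} $x$. Hence Fubini's theorem and Jensen's inequality give
\begin{equation}\label{fub1}
\int_{\e\omega}h=\theta\int_{\R^d}M_\e h,\qquad
\|M_\e h\|_{L^q(\R^d)}\le\theta^{-1/q}\|h\|_{L^q(\e\omega)}.
\end{equation}
\item[(3)] \emph{Spaces.} For $0<s<1$, we use the norm
$\|F\|_{H^s(\Omega)}^2=\|F\|_{L^2(\Omega)}^2+\int_\Omega\int_\Omega\frac{|F(x)-F(t)|^2}{|x-t|^{d+2s}}\,dt\,dx$.
Source terms and elements of $V_\e$ are set equal to zero outside $\Omega$. Since $\partial\Omega\cap\e\omega\subset\Gamma_\e$, this gives $V_\e\subset H^1(\e\omega)$. Conversely, $C_0^\infty(\R^d)$ is dense in $H^1(\e\omega)$, so $V_\e$ contains each function in $H^1(\e\omega)$ that vanishes near $\R^d\setminus\Omega$.
\end{enumerate}

\section{Preliminaries}\label{sec:2}

\subsection{Poincar\'e inequalities on perforated cells}

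Call $q$ \emph{admissible} if $2\le q<\infty$ and $\frac1q\ge\frac12-\frac1d$. Theorem \ref{thm:1} needs the next three lemmas only for $q=2$.

\begin{lemma}[local inequality]\label{lem:loc}
Let $L\ge1$ and let $q$ be admissible. There is $L'$, depending on $L$ and $\omega$, such that whenever $|x-x'|\le L\e$ and $w$ is $H^1$ on bounded parts of $\e\omega$,
\begin{equation}\label{loc}
\Big(\fint_{Y_\e(x)}|w-M_\e w(x')|^q\Big)^{1/q}\lesssim\e\,e_w(x),
\qquad e_w(x):=\Big(\e^{-d}\int_{B(x,L'\e)\cap\e\omega}|\nabla w|^2\Big)^{1/2}.
\end{equation}
Moreover, $\|e_w\|_{L^2(\R^d)}\lesssim\|\nabla w\|_{L^2(\e\omega)}$.
\end{lemma}

\begin{lemma}[global inequalities]\label{lem:glob}
For $w\in V_\e$, put $\bar w=\mathbf 1_\Sigma M_\e w$. Then
\begin{equation}\label{glob}
\int_{\R^d}\fint_{Y_\e(x)}|w(t)-\bar w(x)|^2\,dt\,dx\lesssim\e^2\|\nabla w\|_{L^2(\Omega_\e)}^2.
\end{equation}
If $\Omega$ is bounded, then also $\|w\|_{L^2(\Omega_\e)}\lesssim\|\nabla w\|_{L^2(\Omega_\e)}$.
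\end{lemma}

\subsection{Properties of correctors}

\begin{lemma}[energy estimates]\label{lem:cor}
The maps $\xi\mapsto N(\cdot,\xi),\,P(\cdot,\xi),\,Q(\cdot,\xi)$ vanish at $0$ and are Lipschitz from $\R^d$ to $L^2(Y\cap\omega)$. For admissible $q$, we have $\|N(\cdot,\xi)\|_{L^q(Y\cap\omega)}\lesssim|\xi|$. The map $\hA$ is Lipschitz and strongly monotone, with $\hA(0)=0$. If $Q$ is set equal to zero for $y\notin\omega$, then $\nabla_y\cdot Q(\cdot,\xi)=0$ in $\mathcal D'(\R^d)$.
\end{lemma}

\subsection{Smoothing in the slow variable}

Let $G(x,y)$ be a function on $\R^d\times\omega$, periodic in $y$, and set $G=0$ for $y\notin\omega$. We write $\|G\|_{q,\#}=\|G\|_{L^q(\R^d\times(Y\cap\omega))}$ and
\[
T_\e G(t)=\int_YG(t-\e z,t/\e)\,dz.
\]
This function vanishes outside $\e\omega$.

\begin{lemma}[smoothing operator]\label{lem:T}
For $1\le q<\infty$, we have $\|T_\e G\|_{L^q(\e\omega)}\le\|G\|_{q,\#}$. If $\|G\|_{2,\#}<\infty$, the following also hold, with $G$ vector-valued where appropriate.
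\begin{enumerate}
\item[\rm(a)] For $w\in L^2(\e\omega)$,
$\displaystyle\int_{\e\omega}(T_\e G)\,w=\theta\int_{\R^d}\fint_{Y_\e(x)}G(x,t/\e)\,w(t)\,dt\,dx$.
\item[\rm(b)] If $\nabla_xG$ and $\nabla_yG$, taken in $\R^d\times\omega$, have finite $\|\cdot\|_{2,\#}$ norms, then $\nabla T_\e G=T_\e(\nabla_xG+\e^{-1}\nabla_yG)$ in $\e\omega$.
\item[\rm(c)] If $\|\nabla_xG\|_{2,\#}<\infty$ and $\nabla_y\cdot G=0$ in $\R^d\times\R^d$, then $\nabla\cdot T_\e G=T_\e(\nabla_x\cdot G)$ in $\R^d$.
\item[\rm(d)] $\big\|A(\cdot/\e,T_\e G)-T_\e[A(y,G)]\big\|_{L^2(\e\omega)}\lesssim\e\|\nabla_xG\|_{2,\#}$.
\end{enumerate}
\end{lemma}

\section{Convergence rates}\label{sec:3}

Suppose that $u_0\in H^1(\Omega)$ solves $-\nabla\cdot\hA(\nabla u_0)=f$ with $f\in L^2(\Omega)$. Set
\[
\varphi=\psi\nabla u_0,\qquad E=\|\nabla u_0\|_{L^2(O)}+\e\|f\|_{L^2(\Omega)}.
\]
By the interior $H^2$ estimate \eqref{int}, we have $\varphi\in H^1(\R^d;\R^d)$ and
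\begin{equation}\label{phi}
\|\nabla u_0-\varphi\|_{L^2(\Omega)}+\e\|\nabla\varphi\|_{L^2(\R^d)}\lesssim E.
\end{equation}
Write $N_\varphi(x,y)=N(y,\varphi(x))$, and define $P_\varphi,Q_\varphi$ in the same way. By Lemma \ref{lem:cor}, these belong to $L^2(\R^d;L^2(Y\cap\omega))$, and their difference quotients in $x$ are controlled in that space by those of $\varphi$. Thus
\begin{equation}\label{comp}
\|\nabla_xN_\varphi\|_{2,\#}+\|\nabla_xP_\varphi\|_{2,\#}+\|\nabla_xQ_\varphi\|_{2,\#}\lesssim\|\nabla\varphi\|_{L^2(\R^d)}\lesssim E/\e.
\end{equation}
Our approximation to $u_\e$ is
\[
v_\e=u_0+\e\,T_\e N_\varphi.
\]
Both $T_\e N_\varphi$ and $T_\e Q_\varphi$ vanish where $\delta<d\e/2$. In particular, $v_\e-u_0\in V_\e$ by Lemma \ref{lem:T}(b).

\subsection{The proof of Theorem \ref{thm:1}}

\begin{lemma}[residual estimate]\label{lem:res}
For every $w\in V_\e$,
\begin{equation}\label{res}
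\Big|\int_{\Omega_\e}\big(fw-A(\cdot/\e,\nabla v_\e)\cdot\nabla w\big)\Big|
\lesssim E\,\|\nabla w\|_{L^2(\Omega_\e)}+\int_\Sigma|M_\e f-f|\,|M_\e w|.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We replace the flux of $v_\e$ by $T_\e Q_\varphi$. Lemma \ref{lem:T}(b) gives
\[
\nabla v_\e-T_\e P_\varphi=(\nabla u_0-\varphi)+(\varphi-T_\e\varphi)+\e\,T_\e\nabla_xN_\varphi\qquad\text{in }\Omega_\e.
\]
Each term on the right has $L^2(\Omega_\e)$ norm $\lesssim E$. This follows from \eqref{phi}, \eqref{comp} and the bound $\|\varphi-\varphi(\cdot-\e z)\|_{L^2}\le\e|z|\|\nabla\varphi\|_{L^2}$. Since $Q_\varphi=A(y,P_\varphi)$, the Lipschitz bound in \eqref{a} and Lemma \ref{lem:T}(d) yield
\begin{equation}\label{flux}
\|A(\cdot/\e,\nabla v_\e)-T_\e Q_\varphi\|_{L^2(\Omega_\e)}\lesssim E.
\end{equation}

\textbf{Step 2.} We write what remains as an integral over cells. Let $R=\nabla_x\cdot Q_\varphi$. By Lemmas \ref{lem:cor} and \ref{lem:T}(c), $\nabla\cdot T_\e Q_\varphi=T_\e R$ in $\R^d$. Both $T_\e Q_\varphi$ and $T_\e R$ are square integrable and vanish outside $\Omega_\e$. By density, we may therefore test this identity with $w\in V_\e$. Using \eqref{fub1} and Lemma \ref{lem:T}(a), we obtain
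\begin{equation}\label{key}
\int_{\Omega_\e}\big(fw-T_\e Q_\varphi\cdot\nabla w\big)
=\theta\int_{\R^d}\fint_{Y_\e(x)}r(x,t)\,w(t)\,dt\,dx,
\qquad r(x,t):=f(t)+R(x,t/\e).
\end{equation}
An $\e$-periodic function has the same mean over every cell $Y_\e(x)$. Hence
\[
\int_{\R^d}\fint_{Y_\e(x)}|r(x,t)|^2\,dt\,dx\lesssim\|f\|_{L^2(\Omega)}^2+\|R\|_{2,\#}^2\lesssim(E/\e)^2.
\]
For the same reason, the cell mean of $R(x,\cdot/\e)$ is $\nabla_x\cdot\fint_{Y\cap\omega}Q_\varphi\,dy=\nabla\cdot\hA(\varphi)$. On $\Sigma$ we have $\varphi=\nabla u_0$, so the effective equation gives
\[
\fint_{Y_\e(x)}r(x,t)\,dt=M_\e f(x)-f(x)\qquad\text{for a.e. }x\in\Sigma.
\]
Now split $w(t)=(w(t)-\bar w(x))+\bar w(x)$ in \eqref{key}. By the Cauchy--Schwarz inequality and \eqref{glob}, the first part contributes $\lesssim E\|\nabla w\|_{L^2(\Omega_\e)}$. The second part contributes exactly $\theta\int_\Sigma(M_\e f-f)M_\e w$. Together with \eqref{flux}, this proves \eqref{res}.
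\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
Take $f=F$ and $0<s<1$. For $x\in\Sigma$ we have $x+\e Y\subset\Omega$, so
\[
\|M_\e F-F\|_{L^2(\Sigma)}^2\le\frac1{\theta\e^d}\int_\Sigma\int_{x+\e Y}|F(t)-F(x)|^2\,dt\,dx\lesssim\e^{2s}\|F\|_{H^s(\Omega)}^2.
\]
Let $w=u_\e-v_\e\in V_\e$. By \eqref{fub1} and Lemma \ref{lem:glob}, $\|M_\e w\|_{L^2(\R^d)}\lesssim\|w\|_{L^2(\Omega_\e)}\lesssim\|\nabla w\|_{L^2(\Omega_\e)}$. Monotonicity, the equation for $u_\e$ and Lemma \ref{lem:res} give
\[
\mu_0\|\nabla w\|_{L^2(\Omega_\e)}^2
\le\int_{\Omega_\e}\big(Fw-A(\cdot/\e,\nabla v_\e)\cdot\nabla w\big)
\lesssim\big(E+\e^s\|F\|_{H^s(\Omega)}\big)\|\nabla w\|_{L^2(\Omega_\e)}.
\]
Since $\varphi\in H_0^1(\Omega;\R^d)$, we also have
$\|v_\e-u_0\|_{L^2(\Omega_\e)}\le\e\|N_\varphi\|_{2,\#}\lesssim\e\|\varphi\|_{L^2}\lesssim\e\|\nabla\varphi\|_{L^2}\lesssim E$. Therefore
\begin{equation}\label{main}
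\|u_\e-u_0\|_{L^2(\Omega_\e)}+\|u_\e-v_\e\|_{H^1(\Omega_\e)}\lesssim\|\nabla u_0\|_{L^2(O)}+\e^s\|F\|_{H^s(\Omega)}.
\end{equation}
The layer term satisfies
\[
\|\nabla u_0\|_{L^2(O)}\lesssim\e^{1/2}\|u_0\|_{H^2(\Omega)},
\qquad
\|\nabla u_0\|_{L^2(O)}\lesssim\e^{\sigma}\|\nabla u_0\|_{L^p(\Omega)}.
\]
The first bound is the one-dimensional embedding $H^1\subset L^\infty$, applied on the vertical segments of each boundary chart. The second is H\"older's inequality with $|O|\lesssim\e$. Thus \eqref{main} with $s=\frac12$ and \eqref{H2} give \eqref{rate1}, while \eqref{main} with $s=\sigma$ and \eqref{mey} give \eqref{rate2}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:2}}

\begin{lemma}[Sobolev inequality]\label{lem:sob}
Let $w\in H^1(\e\omega)$. If $d\ge3$ and $q=\frac{2d}{d-2}$, then $\|w\|_{L^q(\e\omega)}\lesssim\|\nabla w\|_{L^2(\e\omega)}$. If $d=2$ and $2\le q<\infty$, then $\|w\|_{L^q(\e\omega)}\lesssim\|w\|_{H^1(\e\omega)}$.
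\end{lemma}

\begin{proof}
Let $W$ be a standard mollification of $M_\e w$ at scale $\e$. Then $\|W\|_{L^2}\lesssim\|w\|_{L^2}$, and \eqref{loc} gives
\[
\Big(\fint_{Y_\e(x)}|w-W(x)|^q\Big)^{1/q}+\e|\nabla W(x)|\lesssim\e\,e_w(x).
\]
Hence $\|\nabla W\|_{L^2}\lesssim\|\nabla w\|_{L^2}$ and, by \eqref{fub1}, $\|w\|_{L^q}\lesssim\|W\|_{L^q}+\e\|e_w\|_{L^q}$. Since $e_w\le\e^{-d/2}\|\nabla w\|_{L^2}$, we have
$\e\|e_w\|_{L^q}\lesssim\e^{1-d/2+d/q}\|\nabla w\|_{L^2}\le\|\nabla w\|_{L^2}$. It remains to apply Sobolev's inequality in $\R^d$ to $W$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
Take $f=F-\lambda u_0$; here $\varphi=\nabla u_0$. Testing the effective equation with $u_0$ gives $\lambda\|u_0\|_{L^2}+\sqrt\lambda\|\nabla u_0\|_{L^2}\lesssim\|F\|_{L^2}$. Hence $E\lesssim\e\|F\|_{L^2}$, and $\|\nabla^2u_0\|_{L^2}\lesssim\|F\|_{L^2}$ by \eqref{phi}. For admissible $q$ and $1\le m<\infty$,
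\begin{equation}\label{two}
\|v_\e-u_0\|_{L^q(\e\omega)}\lesssim\e\|\nabla u_0\|_{L^q},
\qquad\|M_\e h-h\|_{L^m(\R^d)}\lesssim\e\|\nabla h\|_{L^m(\R^d)}.
\end{equation}
The first bound comes from Lemmas \ref{lem:cor} and \ref{lem:T}. The second follows from $|M_\e h-h|\le\theta^{-1}\int_Y|h(\cdot+\e z)-h|\,dz$.

Let $w=u_\e-v_\e$, with all its norms taken over $\e\omega$, and let $q'=q/(q-1)$. We use Lemma \ref{lem:res}, and \eqref{two} with $h=F$ and $h=u_0$, to get
\begin{align*}
\lambda\|w\|_{L^2}^2+\mu_0\|\nabla w\|_{L^2}^2
&\le\int_{\e\omega}\big(fw-A(\cdot/\e,\nabla v_\e)\cdot\nabla w\big)-\lambda\int_{\e\omega}(v_\e-u_0)w\\
&\lesssim\e\|F\|_{L^2}\big(\|\nabla w\|_{L^2}+\sqrt\lambda\|w\|_{L^2}\big)+\e\|\nabla F\|_{L^{q'}}\|w\|_{L^q}.
\end{align*}

If $d\ge3$, choose $q=\frac{2d}{d-2}$. Sobolev's inequality gives $\|\nabla u_0\|_{L^q}\lesssim\|F\|_{L^2}\lesssim\|\nabla F\|_{L^{q'}}$. The last display and Lemma \ref{lem:sob} then yield $\|w\|_{L^q}\lesssim\|\nabla w\|_{L^2}\lesssim\e\|\nabla F\|_{L^{q'}}$.

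If $d=2$, choose $q=2$. Then $\|w\|_{L^p}\lesssim\|w\|_{H^1}\le C_\lambda\e\|F\|_{H^1}$ and $\|\nabla u_0\|_{L^p}\lesssim\|\nabla u_0\|_{H^1}\le C_\lambda\|F\|_{L^2}$.

In both cases the first bound in \eqref{two} finishes the proof.
\end{proof}

\section{Proofs of the preliminary lemmas}\label{sec:4}

\begin{proof}[\textbf{The proof of Lemma \ref{lem:loc}}]
By scaling and periodicity, assume $\e=1$ and $x\in Y$. Cover $\omega$ by the integer translates of finitely many bounded Lipschitz subdomains, namely balls and intersections of $\omega$ with coordinate cylinders. Since $\omega$ is connected, any two pieces are joined by a finite chain of overlapping pieces. So some finite connected union $D$ of pieces contains $\omega\cap B(0,L+d)$.

The inequality $\inf_c\|w-c\|_{L^q(U)}\lesssim\|\nabla w\|_{L^2(U)}$ holds on each piece. It passes from two overlapping sets to their union, by comparing the two constants $c$ on the overlap. Hence it holds on $D$. Both $Y_1(x)$ and $Y_1(x')$ are subsets of $D$ of measure $\theta$, so
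\[
\|w-M_1w(x')\|_{L^q(Y_1(x))}\le2\inf_c\|w-c\|_{L^q(D)}\lesssim\|\nabla w\|_{L^2(D)}.
\]
This is \eqref{loc}. The bound on $\|e_w\|_{L^2}$ is Fubini's theorem.

The constants depend on $\omega$ only through its Lipschitz character. Indeed, choose the cover so that the half-size pieces still cover $\omega$, and link two pieces only if their halves meet. The character then controls the number, shapes and overlaps of the pieces, and leaves only finitely many periodic patterns of links.
\end{proof}

\begin{proof}[\textbf{The proof of Lemma \ref{lem:glob}}]
A bounded Lipschitz domain satisfies the exterior cone condition. So there is $L$, depending only on $r_0$ and the character of $\Omega$, such that each $x\notin\Sigma$ lies within $L\e$ of a point $x'$ with $(x'+\e Y)\cap\Omega=\emptyset$. There $M_\e w(x')=0$. For $x\in\Sigma$, take $x'=x$. In both cases $\bar w(x)=M_\e w(x')$, and \eqref{glob} follows by squaring \eqref{loc} and integrating in $x$.

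Next, apply \eqref{loc} on $Y_\e(x)$ and on $Y_\e(x+\e e_1)=Y_\e(x)+\e e_1$, both times with the constant $M_\e w(x)$. After integration in $x$, \eqref{fub1} gives
\[
\|w(\cdot+\e e_1)-w\|_{L^2(\e\omega)}\lesssim\e\|\nabla w\|_{L^2(\Omega_\e)}.
\]
If $\Omega$ is bounded and $n=\lceil r_0/\e\rceil$, the sets $\Omega$ and $\Omega-n\e e_1$ are disjoint. Telescoping gives
$\|w\|_{L^2(\e\omega)}\le\|w(\cdot+n\e e_1)-w\|_{L^2(\e\omega)}\lesssim n\e\|\nabla w\|_{L^2(\Omega_\e)}$, and $n\e\le r_0+1$.
\end{proof}

\begin{proof}[\textbf{The proof of Lemma \ref{lem:cor}}]
Uniqueness gives $N(\cdot,0)=0$, so $P$, $Q$ and $\hA$ also vanish at $\xi=0$. Put
\[
\zeta=\xi-\xi',\qquad\phi=N(\cdot,\xi)-N(\cdot,\xi'),\qquad\kappa=\|\zeta+\nabla\phi\|_{L^2(Y\cap\omega)}.
\]
Testing both cell equations with $\phi$ and using \eqref{a}, we find
\[
\mu_0\kappa^2\le\theta\big(\hA(\xi)-\hA(\xi')\big)\cdot\zeta,
\qquad\theta|\hA(\xi)-\hA(\xi')|\le\mu_1\kappa.
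\]
Thus $\kappa\lesssim|\zeta|$. Since $\phi$ is periodic with mean zero, \eqref{loc} gives $\|\phi\|_{L^q(Y\cap\omega)}\lesssim|\zeta|$. All the upper bounds follow.

The function $h(y)=\zeta\cdot y+\phi(y)$ has periodic gradient, and $M_1h(e_i)-M_1h(0)=\zeta_i$. So \eqref{loc} also gives $|\zeta|\lesssim\kappa$, which proves that $\hA$ is strongly monotone. Finally, testing \eqref{cell} with $\sum_{k\in\mathbb Z^d}\eta(\cdot+k)$, where $\eta\in C_0^\infty(\R^d)$, gives $\int_{\R^d}Q\cdot\nabla\eta=0$.
\end{proof}

\begin{proof}[\textbf{The proof of Lemma \ref{lem:T}}]
Part (a) is Fubini's theorem after the substitution $x=t-\e z$, and it is equally valid for nonnegative $G$ and $w$. Applied to $|G|^q$ and $w=1$, it gives $\int_{\e\omega}T_\e(|G|^q)=\|G\|_{q,\#}^q$. The $L^q$ bound follows by Jensen's inequality.

The map $(t,z)\mapsto(t-\e z,t/\e)$ is a linear automorphism of $\R^{2d}$. So the chain rule for $G(t-\e z,t/\e)$ holds in the sense of distributions, and integration over $z\in Y$ gives (b) and (c).

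For (d), fix $t$ and note that $T_\e G(t)$ is the mean of $z\mapsto G(t-\e z,t/\e)$ over $Y$. By \eqref{a} and Poincar\'e's inequality on the cube,
\begin{align*}
\big|A(t/\e,T_\e G(t))-T_\e[A(y,G)](t)\big|^2
&\le\mu_1^2\int_Y|T_\e G(t)-G(t-\e z,t/\e)|^2\,dz\\
&\lesssim\e^2\,T_\e(|\nabla_xG|^2)(t).
\end{align*}
Integration over $t\in\e\omega$ proves (d).
\end{proof}

\section{Appendix: regularity for the effective problem}

These estimates are classical. They use only that $\hA$ is Lipschitz and strongly monotone, with $\hA(0)=0$. We include the arguments because $\hA$ need not be $C^1$.

\begin{theorem}[$H^2$ and Meyers estimates]
Let $u_0\in H^1(\Omega)$ solve $-\nabla\cdot\hA(\nabla u_0)=f\in L^2(\Omega)$. Then
\begin{equation}\label{int}
\|\nabla(\psi\nabla u_0)\|_{L^2(\R^d)}\lesssim\|f\|_{L^2(\Omega)}+\e^{-1}\|\nabla u_0\|_{L^2(O)}.
\end{equation}
If $\Omega$ is bounded and $u_0=g$ on $\partial\Omega$, then for some $p_0>2$,
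\begin{align}
\|u_0\|_{H^2(\Omega)}&\lesssim\|f\|_{L^2(\Omega)}+\|g\|_{H^{3/2}(\partial\Omega)}&&\text{if $\Omega$ is $C^{1,1}$},\label{H2}\\
\|\nabla u_0\|_{L^p(\Omega)}&\lesssim\|f\|_{L^2(\Omega)}+\|g\|_{W^{1-1/p,p}(\partial\Omega)}&&\text{if }2\le p\le p_0.\label{mey}
\end{align}
\end{theorem}

\begin{proof}
Let $D_h$ denote the difference quotient in a direction $e_k$. We shall use the following remark. If two vectors satisfy $\beta\cdot\zeta\ge c|\zeta|^2$ and $|\beta|\le C|\zeta|$, then
\begin{equation}\label{lin}
\beta=a\zeta,\qquad a=|\zeta|^{-2}\big((\beta\cdot\zeta)I+\beta\zeta^T-\zeta\beta^T\big),
\end{equation}
where $|a|\le3C$ and $a\xi\cdot\xi\ge c|\xi|^2$ for all $\xi$. For $\zeta=0$, take $a=cI$.

\textbf{Step 1.} Test the equation with $-D_{-h}(\psi^2D_hu_0)$ for small $h$. With $X=\|\psi\nabla D_hu_0\|_{L^2}$ and $Z=\|D_hu_0\nabla\psi\|_{L^2}$, we get
\[
X^2\lesssim XZ+\|f\|_{L^2}(X+Z).
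\]
Hence $\|\nabla(\psi D_hu_0)\|_{L^2}\lesssim\|f\|_{L^2}+Z$. Since $|\nabla\psi|\le\e^{-1}\mathbf 1_O$, letting $h\to0$ proves \eqref{int}.

\textbf{Step 2.} Lift $g$ to $H^2(\Omega)$, and let $\Lambda$ be the right-hand side of \eqref{H2}. Testing with $u_0-g$ gives $\|u_0\|_{H^1(\Omega)}\lesssim\Lambda$. By Step 1 with a fixed cut-off, it suffices to work near a boundary point.

Rotate so that $\Omega$ is locally $\{x_d>\vartheta(x')\}$, and replace $x_d$ by $x_d-\vartheta(x')$. This change of variables preserves volume and the space $H^2$. The function $U=u_0-g$ now vanishes on the flat side of a half-ball and satisfies
\[
-\nabla\cdot b=f,\qquad b=J^T\hA(J\nabla U+\gamma).
\]
Here $J$ and $J^{-1}$ are Lipschitz matrices, and $\gamma$ is the transported $\nabla g$, so $\|\gamma\|_{H^1}\lesssim\Lambda$. Incrementing first $\nabla U$ and then $J,\gamma$, we get from \eqref{lin}
\begin{equation}\label{db}
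D_hb=a_h\nabla D_hU+\rho_h,
\qquad|\rho_h|\lesssim|D_h\gamma|+(|\gamma|+|\nabla U|)(\cdot+he_k),
\end{equation}
with $a_h$ uniformly bounded and elliptic. On smaller half-balls, $\|\rho_h\|_{L^2}\lesssim\Lambda$.

For $k<d$ and a fixed cut-off $\eta$, the test function $-D_{-h}(\eta^2D_hU)$ is allowed. The computation of Step 1 bounds $\nabla\partial_kU$, and hence $\partial_kb$, in $L^2$ by $C\Lambda$ up to the flat side. The equation then gives the same bound for $\partial_db_d$. Finally, take $k=d$ and $h>0$ in the last component of \eqref{db}. Since $(a_h)_{dd}\gtrsim1$ and every other term is already bounded in $L^2$, so is $D_h\partial_dU$. A finite covering proves \eqref{H2}.

\textbf{Step 3.} We quote the linear estimate of Meyers \cite{M}; see Gr\"oger \cite{Gr} for Lipschitz domains. Let $a$ be a bounded, measurable, uniformly elliptic matrix, not necessarily symmetric, on a bounded Lipschitz domain $\Omega$. There are $p_0>2$ and $C$, depending only on $d$, the ellipticity bounds, and the diameter and character of $\Omega$, such that
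\[
\|\nabla U\|_{L^p(\Omega)}\le C\|\nabla\cdot a\nabla U\|_{W^{-1,p}(\Omega)}
\qquad\text{for }U\in H_0^1(\Omega),\ 2\le p\le p_0.
\]
Decrease $p_0$ so that it is admissible; then $L^2(\Omega)\subset W^{-1,p}(\Omega)$. By \eqref{lin}, $\hA(\nabla u_0)=a\nabla u_0$ for such a matrix $a$. Lift $g$ to $W^{1,p}(\Omega)$ and take $U=u_0-g$. Then $-\nabla\cdot a\nabla U=f+\nabla\cdot a\nabla g$, and \eqref{mey} follows.
\end{proof}

\end{document}
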